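\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\del}{{\delta}}
\newcommand{\gam}{{\gamma}}
\newcommand{\Gam}{{\Gamma}}
\newcommand{\Sig}{{\Sigma}}
\newcommand{\sig}{{\sigma}}
\newcommand{\al}{{\alpha}}
\newcommand{\be}{{\beta}}
\newcommand{\ka}{{\kappa}}
\newcommand{\la}{{\lambda}}
\newcommand{\La}{{\Lambda}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bfa}{{\mathbf a}}
\newcommand{\bfc}{{\mathbf c}}
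\newcommand{\bfe}{{\mathbf e}}
\newcommand{\bfg}{{\mathbf g}}
\newcommand{\bfm}{{\mathbf m}}
\newcommand{\bfn}{{\mathbf n}}
\newcommand{\bfs}{{\mathbf s}}
\newcommand{\bft}{{\mathbf t}}
\newcommand{\bfv}{{\mathbf v}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}
\title[Nonconventional sums over linear patterns]{Large deviations and the
functional Erd\H os--R\'enyi law for nonconventional sums over linear patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60F10 Secondary: 60F15, 60F17, 11B30, 37D35}
\keywords{large deviations, nonconventional sums, arithmetic progressions,
nilsequences, Markov chains, Gibbs measures.}

\begin{abstract}\noindent
We prove a functional large deviation principle for the nonconventional sums
$\sum_{\bfn\in\{1,\dots,N\}^D}F(X_{q_1(\bfn)},\dots,X_{q_\ell(\bfn)})$, where
$q_1,\dots,q_\ell$ are arbitrary nonconstant integer affine forms in any number
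of variables, $F$ is bounded and measurable, and $X_n$ is a stationary
$\psi$-mixing sequence. This covers the number of arithmetic progressions of any
length in a set generated by a Markov chain or a Gibbs measure, and it yields a
functional Erd\H os--R\'enyi law for such counts. We also show that the rate for
Furstenberg's averages cannot, in general, be found by optimizing over
stationary processes.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Let $X_1,X_2,\dots$ be bounded independent identically distributed (i.i.d.)
random variables with zero mean and Cram\'er rate function $I$. Erd\H os and
R\'enyi \cite{ER} proved that if $\be>0$ and $I(\be)=1/c$, then the largest
average of $\lfloor c\ln n\rfloor$ consecutive terms among $X_1,\dots,X_n$
converges almost surely to $\be$. A functional form of this law is due to
Borovkov \cite{Bor}, and mixing sequences were treated by Denker and Kabluchko
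\cite{DK}. Each of these results rests on a large deviation principle.

Nonconventional sums
\begin{equation}\label{1.1}
\sum_{m=1}^NF(X_m,X_{2m},\dots,X_{\ell m})
\end{equation}
go back to Furstenberg's proof \cite{Fu} of Szemer\'edi's theorem. Kifer and
Varadhan \cite{KV} obtained their large deviations for i.i.d. variables (see
\cite{CCGR} for a special case) and did not treat Markov chains when
$\ell\geq2$. Kifer proved the Erd\H os--R\'enyi law for (\ref{1.1}), first for
i.i.d. variables \cite{Ki1} and then in functional form under exponential
$\psi$-mixing \cite{Ki2}. He observed in \cite{Ki2} that a short window far from
the origin sees $\ell$ almost independent copies of the process, so that
conventional large deviations suffice. This device is not available for the
quantity which motivates the subject, the count of arithmetic progressions
\begin{equation}\label{1.2}
\sum_{n,m}F(X_n,X_{n+m},\dots,X_{n+(\ell-1)m}),
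\end{equation}
in which each variable interacts with a positive proportion of the others.

The large deviation results known for (\ref{1.2}) concern independent variables.
Chatterjee and Dembo \cite{CD} for $\ell=3$, and Bhattacharya, Ganguly, Shao and
Zhao \cite{BGSZ} for all $\ell$ (using a theorem of Eldan \cite{El}), reduced
the upper tail to an entropy minimization problem on $\{1,\dots,N\}$. In
\cite{BGSZ} this problem is solved asymptotically for sets of vanishing density.
When the law of the variables is fixed, a large deviation principle requires in
addition that the minima divided by $N$ converge. For subgraph counts Chatterjee
and Varadhan \cite{CV} derived this from graph limits. In the arithmetic setting
such convergence is delicate. The least density of progressions in a subset of
$\bbZ/N\bbZ$ of given density converges along primes but need not converge along
all integers, see Croot \cite{Cr} and Candela and Sisask \cite{CS}. We know of
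no large deviation principle for (\ref{1.2}) with dependent variables. We have
not found one for i.i.d. variables either, though in that case it can probably
be extracted from the methods of \cite{GT3} and \cite{CS}.

In this paper we prove the large deviation principle, in functional form, for
every system of affine forms in any number of variables, every bounded
measurable $F$ and every stationary $\psi$-mixing sequence. No mixing rate is
needed and the forms may be proportional. The theorem thus applies to
(\ref{1.2}), to Schur triples, to Gowers norms, and to their combinations with
(\ref{1.1}). From it we derive a functional Erd\H os--R\'enyi law for these
counts.

Dependence brings a new difficulty. The probability of a configuration is now
governed by neighbouring variables, while (\ref{1.2}) is governed by distant
ones, and a passage from one $N$ to another must preserve both kinds of
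statistics. Consider the sequence $N^{-3/2}n^2$ modulo one, $n\leq N$. It is
almost constant locally, yet on the scale $N$ it behaves as a generic quadratic
phase. We show that no stationary process does both. As a consequence, the
natural variational formula over stationary processes is false for progressions
of length four.

The proof has three steps. A Rokhlin type construction first reduces the problem
to independent variables and pairwise nonproportional affine forms. The inverse
theorem of Green, Tao and Ziegler \cite{GTZ} then shows that deviations are
produced by product measures whose parameters are nilsequences. That theorem was
used for a related reduction in an early version of \cite{BGSZ}, and our duality
argument is in the spirit of \cite{Go}. The main step carries these nilsequences
from one scale to all larger scales. The idea of such a transfer comes from
\cite{Cr} and \cite{CS}, but our mechanism is different. By the work of Green
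and Tao \cite{GT2}, the distribution of a polynomial orbit of length $N$ is
controlled by polynomial inequalities in its coefficients and in $N$. We regard
$N$ as a real variable and apply the Tarski--Seidenberg theorem. Tame geometry
was applied to closures of definable sets in nilmanifolds by Peterzil and
Starchenko \cite{PS}.

Section \ref{sec2} contains the statements. The reduction to independent
variables is made in Section \ref{sec3}, the transfer between scales in Section
\ref{sec4}, and the bounds for independent variables are obtained in Section
\ref{sec5}. Sections \ref{sec6}--\ref{sec8} complete the proofs. The Appendix
gives applications to Markov chains, dynamical systems and colourings.

\section{Preliminaries and main results}\label{sec2}

Let $X_n,\,n\in\bbZ$, be a stationary sequence with values in a measurable space
$\cX$, and let $\mu$ be the law of $X_0$. We assume that it is $\psi$-mixing:
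\begin{equation}\label{2.1}
\psi(n)=\sup\Big|\frac{P(A\cap B)}{P(A)P(B)}-1\Big|\to0\quad\mbox{as }n\to\infty,
\end{equation}
where $A\in\sig\{X_j,\,j\leq0\}$ and $B\in\sig\{X_j,\,j\geq n\}$ have positive
probabilities. Let $F:\cX^\ell\to\bbR^d$ be bounded and measurable. After
rescaling we may assume that $|F|\leq1$. For $\bfn\in\bbZ^D$, $D\geq1$, let
\begin{equation}\label{2.2}
q_i(\bfn)=(\bfa_i,\bfn)+z_i,\qquad\bfa_i\in\bbZ^D\setminus\{0\},\ z_i\in\bbZ,
\ i=1,\dots,\ell.
\end{equation}

Write $[N]=\{1,\dots,N\}$ and $[0,\bft]=\prod_j[0,t_j]$. Let $\cK$ be the set of
maps $\gam(\bft)=\int_{[0,\bft]}\dot\gam$, $\bft\in[0,1]^D$, where
$\dot\gam:[0,1]^D\to\bbR^d$ is measurable and $|\dot\gam|\leq1$. This set is
convex, and it is compact in the uniform metric $\rho$. Define a random element
of $\cK$ by
\[
V_N(\bft)=\int_{[0,\bft]}F\big(X_{q_1(\lceil N\bfs\rceil)},\dots,
X_{q_\ell(\lceil N\bfs\rceil)}\big)\,d\bfs ,
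\]
where $\lceil\cdot\rceil$ is taken coordinatewise. In particular,
$N^DV_N(1,\dots,1)$ is the sum of $F(X_{q_1(\bfn)},\dots,X_{q_\ell(\bfn)})$ over
$\bfn\in[N]^D$. Our main result is as follows.

\begin{theorem}\label{thm2.1}
Under (\ref{2.1}) and (\ref{2.2}) there is a lower semicontinuous functional
$S:\cK\to[0,\infty]$ such that for every open $U\subset\cK$ and every closed
$Z\subset\cK$,
\begin{equation}\label{2.3}
\liminf_{N\to\infty}\frac1N\ln P\{V_N\in U\}\geq-\inf_US,\qquad
\limsup_{N\to\infty}\frac1N\ln P\{V_N\in Z\}\leq-\inf_ZS.
\end{equation}
Moreover:

(i) $S$ vanishes at exactly one point $\bar\gam$. If the vectors $\bfa_i$ are
distinct, then $\bar\gam(\bft)=t_1\cdots t_D\int F\,d\mu^\ell$.

(ii) For each $a>0$ the set $\Phi(a)=\{S\leq a\}$ is the closure of $\{S<a\}$.
\end{theorem}

The functional $S$ is given by
\begin{equation}\label{2.4}
S(\gam)=\sup_{f\in C(\cK)}\big(f(\gam)-\La(f)\big),\qquad
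\La(f)=\lim_{N\to\infty}\frac1N\ln Ee^{Nf(V_N)}.
\end{equation}
We have no closed expression for it, but for patterns such as progressions there
is an entropy formula. Let $\mu_L$ be the law of $(X_0,\dots,X_{L-1})$. For a
sequence $p=(p_u)_{u\in\bbZ}$ of probability measures on $\cX^L$, let $E_p$ be
the expectation under which the blocks $(X_{Lu},\dots,X_{Lu+L-1})$ are
independent with laws $p_u$. We write $\Ent$ for relative entropy.

\begin{theorem}\label{thm2.2}
Suppose, in addition, that $\cX$ is finite and that no two of the vectors
$\bfa_i$ are proportional. Then for every $f\in C(\cK)$,
\begin{equation}\label{2.5}
\La(f)=\lim_{L\to\infty}\lim_{N\to\infty}\sup_p\Big(f(E_pV_N)-
\frac1N\sum_u\Ent(p_u|\mu_L)\Big),
\end{equation}
and both limits exist. For i.i.d. variables the outer limit can be replaced by
taking $L=1$.
\end{theorem}

For $c>0$ put $b_c(n)=\lfloor c\ln n\rfloor$. Let $V^c_{m,n}$ be $V_{b_c(n)}$
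computed from the shifted sequence $(X_{m+j})_{j\in\bbZ}$, and let
$W^c_n=\{V^c_{m,n}:\,0\leq m\leq n\}$. Denote by $H$ the Hausdorff distance
associated with $\rho$.

\begin{theorem}\label{thm2.3}
Under (\ref{2.1}) and (\ref{2.2}), for every $c>0$ almost surely
\[
\lim_{n\to\infty}H(W_n^c,\Phi(1/c))=0.
\]
\end{theorem}

For a Jordan measurable set $B\subset[0,1]^D$ let
\[
\Sig_{m,N}=\sum_{\bfn\in[N]^D\cap NB}F(X_{m+q_1(\bfn)},\dots,X_{m+q_\ell(\bfn)}).
\]

\begin{corollary}\label{cor2.4}
Let $d=1$. Then $N^{-D}\Sig_{0,N}$ satisfies the large deviation principle with
speed $N$ and a rate function $I$ which vanishes at a single point $\bar\be$. If
$\be>\bar\be$, $I(\be)<\infty$ and $c=1/I(\be)$, then almost surely
\[
\lim_{n\to\infty}\max_{0\leq m\leq n}b_c(n)^{-D}\Sig_{m,b_c(n)}=\be.
\]
\end{corollary}

For example, take $\cX=\{0,1\}$, $F=x_1\cdots x_\ell$, $q_i=n_1+(i-1)n_2$ and
$B=\{t_1+(\ell-1)t_2\leq1\}$. Then $\Sig_{m,N}$ is the number of $\ell$-term
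progressions in the set $\{j:\,m<j\leq m+N,\ X_j=1\}$.

In Furstenberg's argument the difference of a progression is small compared with
the range of its first term. Accordingly, for integers $c_i,z_i$ let
\[
U_{N,M}=\frac1{NM}\sum_{n=1}^N\sum_{m=1}^M
F(X_{n+c_1m+z_1},\dots,X_{n+c_\ell m+z_\ell}).
\]
For a stationary law $\nu$ on $\cX^\bbZ$ the mean $E_\nu U_{N,M}$ does not
depend on $N$. We denote it by $\bar F_M(\nu)$.

\begin{theorem}\label{thm2.5}
(i) Under (\ref{2.1}) there is a convex function $I$ such that $U_{N,M}$
satisfies the large deviation principle with speed $N$ and rate function $I$
whenever $M=M(N)\to\infty$ and $M/N\to0$.

(ii) Let $X_n$ be i.i.d. and uniform on $\bbT=\bbR/\bbZ$. There is a continuous
real function $F$ of the five variables $X_n,X_{n+1},X_{n+m},X_{n+2m},X_{n+3m}$
such that $\limsup_{M\to\infty}\bar F_M(\nu)\leq0$ for every stationary law
$\nu$, and yet $I(u)<\infty$ for some $u\geq1/5$.
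\end{theorem}

The averages $\bar F_M(\nu)$ converge by the theorem of Host and Kra \cite{HK}.
The Donsker--Varadhan theory therefore suggests that $I(u)$ should be the least
specific relative entropy of a stationary $\nu$ with $\lim_M\bar F_M(\nu)=u$.
Part (ii) shows that this is false, even after passing to the lower
semicontinuous convex envelope.

\section{Basic estimates}\label{sec3}

Fix an integer $R\geq\max_i(\|\bfa_i\|_1+|z_i|)$, so that $V_N$ depends only on
the sites in $J_N=[-RN,RN]\cap\bbZ$. Fix also $n_0$ with $\psi(n_0)\leq1/2$ and
a point $x_*\in\cX$. To \emph{erase} a site $m$ means to replace $X_m$ by $x_*$.
A nonconstant affine form takes each value at most $N^{D-1}$ times on $[N]^D$.
Hence
\begin{equation}\label{3.1}
\mbox{a change of $X$ at $j$ sites moves $V_N$ by at most $2\ell j/N$.}
\end{equation}

\begin{lemma}\label{lem3.1}
Let $B_1,\dots,B_K$ be finite sets of integers with
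$\min B_{j+1}-\max B_j\geq n\geq n_0$. Then the joint law of the vectors
$(X_m)_{m\in B_j}$, $j\leq K$, lies between $(1-\psi(n))^K$ and $(1+\psi(n))^K$
times the product of their laws.
\end{lemma}
\begin{proof}
For two vectors the inequalities hold on rectangles by (\ref{2.1}), and so on
all measurable sets by the monotone class theorem. Now use induction on $K$.
\end{proof}

For a sequence $T=(T_N)$ of random vectors put
$\La_N(f,T)=N^{-1}\ln Ee^{Nf(T_N)}$. We call $T$ a \emph{basic sum} if
\begin{equation}\label{3.2}
T_N=N^{-D}\sum_\tau\sum_{\bfn\in[N]^D}w_\tau(\bfn/N)\,
F_\tau(\xi_{l_{\tau1}(\bfn)},\dots,\xi_{l_{\tau k}(\bfn)}).
\end{equation}
Here $\tau$ runs over a finite set, the variables $\xi_u,\,u\in\bbZ$, are i.i.d.
with values in some measurable space, the real weights $w_\tau$ are Riemann
integrable, and the vector functions $F_\tau$ are bounded and measurable. For
each $\tau$, the $l_{\tau j}$ are integer affine forms whose linear parts are
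nonzero and pairwise nonproportional.

The next lemma serves to merge proportional forms. It is an explicit Rokhlin
tower for the group generated by several dilations.

\begin{lemma}\label{lem3.2}
Let $c_1,\dots,c_\ell$ be nonzero integers and $\ve>0$. There is a right
continuous step function $\sig:\bbR\to\bbZ\setminus\{0\}$, with finite range and
finitely many jumps in each bounded interval, such that
$\sig(c_it)=c_i\sig(t)$ for all $i$ and all $t\in[-R,R]$ outside a finite union
of intervals of total length at most $\ve$.
\end{lemma}
\begin{proof}
Write $|c_i|=\prod_{j=1}^hp_j^{v_{ij}}$ with distinct primes $p_j$, and let
$v=\max_i\sum_jv_{ij}$. Take $K\in\bbN$ and $\eta>0$. By Kronecker's theorem
there are arbitrarily large $\la$ such that $\la\ln p_j$ is within $\eta$ of
$K^{-j}$ modulo one for all $j$. For $t\neq0$ let $e_1(t),\dots,e_h(t)$ be the
first $h$ digits, in base $K$, of the fractional part $y(t)$ of $\la\ln|t|$. Put
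$\sig(t)=\operatorname{sgn}(t)\prod_jp_j^{e_j(t)}$.

Multiplication of $t$ by $c_i$ adds $\sum_jv_{ij}K^{-j}$ to $y(t)$, with an
error of at most $v\eta$. So it adds $v_{ij}$ to $e_j(t)$ for every $j$, unless
some $e_j(t)\geq K-v$ or $y(t)$ is within $v\eta$ of a multiple of $K^{-h}$. The
exceptional values of $y$ form finitely many arcs of total length at most
$hv/K+2v\eta K^h$. This is small if $K$ is large and then $\eta$ is small. For
$t$ uniform on $[-R,R]$ the variable $y(t)$ becomes equidistributed as
$\la\to\infty$, by the Riemann--Lebesgue lemma. It remains to redefine $\sig$ as
$1$ on a small interval around the origin and to make it right continuous.
\end{proof}

\begin{proposition}\label{prop3.3}
Let $T_N=(V_N(\bft_1),\dots,V_N(\bft_{j_0}))$ for fixed points $\bft_j$, and let
$f$ be bounded and Lipschitz. For every $\del>0$ there is a basic sum $T'$ with
\[
\limsup_{N\to\infty}|\La_N(f,T)-\La_N(f,T')|\leq\del.
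\]
\end{proposition}
\begin{proof}
Write $\bfa_i=c_i\bfe_{\ka(i)}$, where the $c_i$ are integers and
$\bfe_1,\dots,\bfe_k\in\bbZ^D$ are pairwise nonproportional. Take $\sig$ from
Lemma \ref{lem3.2}, denote its range by $\cR$, and let $L$ be a large integer.
Below, $C$ does not depend on $\ve,L,N$, while the $O(\cdot)$ terms may depend
on $\ve$ and $L$.

For $r\in\cR$ put $B_r=\{j\in\bbZ:\,0\leq j/(rL)<1\}$. Let
$\xi_u=(\xi_u(r,j):\,r\in\cR,\,j\in B_r)$, $u\in\bbZ$, be i.i.d. arrays whose
rows $\xi_u(r,\cdot)$ are independent and distributed as $(X_j)_{j\in B_r}$. For
$m\in J_N$ set
\[
r(m)=\sig(m/N),\qquad u(m)=\Big\lfloor\frac m{r(m)L}\Big\rfloor,\qquad
\tilde X_m=\xi_{u(m)}\big(r(m),\,m-r(m)Lu(m)\big).
\]
For large $N$ the level sets of the map $m\mapsto(r(m),u(m))$ are intervals, and
there are at most $2RN/L+O(1)$ of them. The restrictions of $\tilde X$ to these
intervals are independent, and each has the same law as the restriction of $X$.
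Let $\tilde T$ be $T$ computed from $\tilde X$. Erase the first $n_0$ sites of
every interval, in both $X$ and $\tilde X$. Then (\ref{3.1}) and Lemma
\ref{lem3.1} give
\begin{equation}\label{3.3}
\limsup_{N\to\infty}|\La_N(f,T)-\La_N(f,\tilde T)|\leq C/L.
\end{equation}

Call $s\in J_N$ good if $\sig((c_is+z_i)/N)=c_i\sig(s/N)$ for all $i$ and the
distance from $s$ to $L\bbZ$ exceeds $\max_i|z_i|$. At most $C(\ve+1/L)N+O(1)$
values of $s$ are not good. Call $\bfn\in[N]^D$ good if all the numbers
$s_\ka=(\bfe_\ka,\bfn)$ are good. The proportion of the remaining points is at
most $C(\ve+1/L)+O(1/N)$.

Put $r_\ka=r(s_\ka)$ and $u_\ka=u(s_\ka)$. Let $\bfn$ be good and $\ka=\ka(i)$.
Then $r(q_i(\bfn))=c_ir_\ka$. No multiple of $L$ lies between $s_\ka$ and
$s_\ka+z_i/c_i$, and so $u(q_i(\bfn))=u_\ka$. Thus
\begin{equation}\label{3.4}
\tilde X_{q_i(\bfn)}=\xi_{u_\ka}\big(c_ir_\ka,\ c_i(s_\ka-r_\ka Lu_\ka)+z_i\big).
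\end{equation}
Let $Q=L\prod_{r\in\cR}|r|$ and write $\bfn=Q\bfn'+\bfc$ with
$\bfc\in(-Q,0]^D$. We call $\tau=(\bfc,r_1,\dots,r_k)$ the type of $\bfn$. For
points of a given type,
\[
u_\ka=\frac Q{r_\ka L}(\bfe_\ka,\bfn')+\Big\lfloor\frac{(\bfe_\ka,\bfc)}{r_\ka L}
\Big\rfloor=:l_{\tau\ka}(\bfn'),
\]
and $s_\ka-r_\ka Lu_\ka$ is constant. By (\ref{3.4}), the summand at a good
point of type $\tau$ equals
$F_\tau(\xi_{l_{\tau1}(\bfn')},\dots,\xi_{l_{\tau k}(\bfn')})$ for a measurable
$F_\tau$ with $|F_\tau|\leq1$ which does not depend on $N$. We put $F_\tau=0$ if
the entries named in (\ref{3.4}) do not exist. Using this expression at all
points changes $\tilde T_N$ by at most $C(\ve+1/L)+O(1/N)$.

Finally, apart from $O(N^{D-1})$ points, the conditions that $Q\bfn'+\bfc$ has
type $\tau$ and lies in $N[0,\bft_j]$ say that $\bfn'/N$ belongs to a finite
union of polytopes depending only on $\tau$ and $j$. With the indicators of
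these sets as weights we obtain a basic sum $T'$ such that
$|\tilde T_N-T'_N|\leq C(\ve+1/L)+O(1/N)$ for all values of $\xi$. Together with
(\ref{3.3}) this proves the proposition.
\end{proof}

\section{Polynomial orbits on nilmanifolds}\label{sec4}

Let $G$ be a connected and simply connected nilpotent Lie group with a lattice
$\Gam$. We identify $G$ with its Lie algebra by the logarithm, and use
coordinates in a basis contained in $\log\Gam$. We need the following standard
facts (see Chapter 5 of \cite{CG}). The group law is polynomial with rational
coefficients. The points of $\Gam$ are rational, and $\Gam$ contains all points
whose coordinates are multiples of a suitable integer. Call a closed connected
subgroup $G'$ \emph{rational} if its Lie algebra is spanned by rational vectors.
For such $G'$ and rational $y\in G$, the group $G'\cap y\Gam y^{-1}$ is a
lattice in $G'$.

By a \emph{character} of a rational subgroup $G'$ we mean a nonzero continuous
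homomorphism $\eta:G'\to\bbR$ which is rational at rational points. It is a
linear function of the coordinates. A map $g:\bbR^D\to G$ is \emph{polynomial}
if $\log g$ is, and its degree and coefficients are those of $\log g$. A family
of polynomial maps is \emph{bounded} if its degrees and coefficients are
bounded. Pointwise products and inverses preserve boundedness. For a real
polynomial $\pi$ let $\|\pi\|_N$ be the largest modulus of a nonconstant
coefficient of $\bft\mapsto\pi(N\bft)$.

For a continuous $\Psi:[0,1]^D\times G/\Gam\to\bbR^{d'}$ put
\[
A_N(g)=N^{-D}\sum_{\bfn\in[N]^D}\Psi(\bfn/N,\,g(\bfn)\Gam).
\]

\begin{proposition}\label{prop4.1}
Let $\Theta$ be a bounded family of polynomial maps whose coefficients form a
compact semialgebraic set. Suppose that $N_i\to\infty$, $g_i\in\Theta$ and
$A_{N_i}(g_i)\to v$. Then there are $g^{(N)}\in\Theta$ such that
$A_N(g^{(N)})\to v$ as $N\to\infty$ through all integers. Consequently,
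$\max_{g\in\Theta}\varphi(A_N(g))$ converges for every continuous real function
$\varphi$.
\end{proposition}

We use the following form of the equidistribution theorem of Green and Tao
(Theorem 8.6 in \cite{GT2}, in the case of equal sides proved in the erratum).

\begin{theorem}[Green and Tao]\label{thm4.2}
Let $\Gam'$ be a lattice of rational points in a rational subgroup $G'$, and let
$\phi\in C(G'/\Gam')$, $\del>0$ and $d_0\in\bbN$. There are finitely many
characters of $G'$ and a constant $C$ with the following property. For every
$M\in\bbN$ and every polynomial $h:\bbR^D\to G'$ of degree at most $d_0$, either
\[
\Big|M^{-D}\sum_{\bfn\in[M]^D}\phi(h(\bfn)\Gam')-\int_{G'/\Gam'}\phi\,\Big|\leq\del,
\]
or $\|\eta\circ h-\varrho\|_M\leq C$ for one of these characters $\eta$ and some
integer valued polynomial $\varrho$ of degree at most $d_0$.
\end{theorem}

The theorem is stated in \cite{GT2} for sequences adapted to a filtration. By
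the Baker--Campbell--Hausdorff formula, $h$ is adapted to the filtration whose
$j$-th term is the $\lceil j/d_0\rceil$-th term of the lower central series of
$G'$. The polynomial $\varrho$ is obtained by rounding the coefficients of
$\eta\circ h$ in the binomial basis.

Let $h_i:\bbR^D\to G'$ be a bounded sequence and $N_i\to\infty$. We say that
$(h_i,N_i)$ is \emph{generic in $G'$} if
\begin{equation}\label{4.1}
\|\eta\circ h_i-\varrho\|_{N_i}\to\infty
\end{equation}
for every character $\eta$ of $G'$ and every polynomial $\varrho$ with rational
coefficients. These are countably many conditions.

\begin{lemma}\label{lem4.3}
Let $(h_i,N_i)$ be generic in $G'$ and let $\be:\bbR^D\to G$ be a polynomial map
with rational coefficients. Let $\al_i:\bbR^D\to G$ be a bounded sequence whose
coefficients converge to those of $\al$. If
\begin{equation}\label{4.2}
g_i(\bfn)=\al_i(\bfn/N_i)\,h_i(\bfn)\,\be(\bfn),
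\end{equation}
then $A_{N_i}(g_i)$ converges to a limit determined by $\Psi,\al,G'$ and $\be$.
\end{lemma}
\begin{proof}
Let $\Gam'$ be as in Theorem \ref{thm4.2}. Take $q\in\bbN$, points
$\bfm_i\in\bbZ^D$ with $|\bfm_i|=O(N_i)$, and integers $M_i$ with $M_i/N_i$
tending to a positive number. We claim that the points $h_i(\bfm_i+q\bfn)\Gam'$,
$\bfn\in[M_i]^D$, become equidistributed in $G'/\Gam'$.

If not, then along a subsequence Theorem \ref{thm4.2} gives one character $\eta$
and integer valued polynomials $\varrho_i$ of bounded degree with
$\|\eta\circ h_i(\bfm_i+q\,\cdot)-\varrho_i\|_{M_i}=O(1)$. Put
$\varrho_i'=\varrho_i((\cdot-\bfm_i)/q)$. The substitution
$\bft\mapsto(\bfm_i+qM_i\bft)/N_i$ and its inverse are bounded, so
$\|\eta\circ h_i-\varrho_i'\|_{N_i}=O(1)$. The coefficients of $\varrho'_i$ have
a fixed common denominator, and the nonconstant ones are bounded because $h_i$
is bounded. Hence the nonconstant coefficients take finitely many values. This
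contradicts (\ref{4.1}) and proves the claim.

The map $(\bfn,\bfm)\mapsto\be(\bfn)^{-1}\be(\bfn+\bfm)$ is polynomial with
rational coefficients and equals the identity when $\bfm=0$. So for a suitable
$q$ it takes values in $\Gam$ on $\bbZ^D\times q\bbZ^D$, and $\be(\bfn)\Gam$
depends only on $\bfn$ modulo $q$. For $\bfc\in[q]^D$ let
$\Gam_\bfc=G'\cap\be(\bfc)\Gam\be(\bfc)^{-1}$. The map
$y\Gam_\bfc\mapsto y\be(\bfc)\Gam$ from $G'/\Gam_\bfc$ to $G/\Gam$ is well
defined and continuous. Split $[N_i]^D$ into residue classes modulo $q$ and into
$K^D$ nearly equal cubes. Apply the claim on each piece and let $K\to\infty$.
Since $(\bft,y)\mapsto\Psi(\bft,\al(\bft)y)$ is uniformly continuous on
$[0,1]^D\times G/\Gam$, we obtain
\[
\lim_{i\to\infty}A_{N_i}(g_i)=q^{-D}\sum_{\bfc\in[q]^D}\int_{[0,1]^D}
\int_{G'/\Gam_\bfc}\Psi\big(\bft,\al(\bft)y\be(\bfc)\Gam\big)\,dy\,d\bft,
\]
where $dy$ is the Haar probability measure.
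\end{proof}

\begin{proof}[Proof of Proposition \ref{prop4.1}]
We begin with a sequential version of the factorization of \cite{GT2}. Consider
all ways to pass to a subsequence and write $g_i$ in the form (\ref{4.2}), with
bounded sequences $\al_i$ and $h_i$, with $h_i$ taking values in a rational
subgroup $G'$, and with a fixed rational polynomial $\be$. One way is $G'=G$,
$h_i=g_i$. Choose one for which $\dim G'$ is minimal.

Then $(h_i,N_i)$ is generic in $G'$. Indeed, otherwise along a subsequence
\[
\eta\circ h_i=\pi_i(\cdot/N_i)+\varrho
\]
for some character $\eta$, some rational polynomial $\varrho$ and a bounded
sequence of real polynomials $\pi_i$. Take a rational vector $Y$ in the Lie
algebra of $G'$ with $\eta(\exp Y)=1$. The sequence
\[
h_i'=\exp(-\pi_i(\cdot/N_i)Y)\,h_i\exp(-\varrho Y)
\]
is bounded and takes values in the smaller rational subgroup $\ker\eta$. Now
(\ref{4.2}) holds with $\al_i\exp(\pi_iY)$, $h_i'$ and $\exp(\varrho Y)\be$,
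contrary to minimality. Passing to a further subsequence, we may assume that
$\al_i\to\al$.

Let $C$ bound the degrees and coefficients of all $\al_i$ and $h_i$. Enumerate
the pairs in (\ref{4.1}) as $(\eta_j,\varrho_j)$, $j\geq1$; there are none if
$G'$ is trivial. For $K\in\bbN$ let $Z_K$ be the set of \emph{real} numbers
$N\geq1$ for which there exist $g\in\Theta$ and polynomial maps
$\al':\bbR^D\to G$, $h:\bbR^D\to G'$ such that:
\begin{itemize}
\item[(a)] the degrees and coefficients of $\al'$ and $h$ are bounded by $C$;
\item[(b)] the coefficients of $\al'$ are within $1/K$ of those of $\al$;
\item[(c)] $g=\al'(\cdot/N)\,h\,\be$;
\item[(d)] $\|\eta_j\circ h-\varrho_j\|_N\geq K$ for $j\leq K$.
\end{itemize}
These conditions are semialgebraic in $N$ and the finitely many unknown
coefficients. By the Tarski--Seidenberg theorem (Chapter 2 of \cite{BCR}), $Z_K$
is semialgebraic, that is, a finite union of points and intervals. It contains
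$N_i$ for all large $i$. Therefore it contains all sufficiently large real
numbers.

So we can choose $K(N)\to\infty$ with $N\in Z_{K(N)}$ for all large integers
$N$. Let $g^{(N)},\al^{(N)},h^{(N)}$ be corresponding solutions. Then
$\al^{(N)}\to\al$ and $(h^{(N)},N)$ is generic in $G'$. By Lemma \ref{lem4.3},
$A_N(g^{(N)})$ has the same limit as $A_{N_i}(g_i)$. For the last assertion,
apply this to maximizers along a subsequence which realizes the upper limit of
the maxima.
\end{proof}

\section{The upper and lower bounds for basic sums}\label{sec5}

Let $T$ be a basic sum (\ref{3.2}) in which $\xi_u$ has law $\nu$ on a space
$A$. In this section $R$ is an integer so large that all the forms $l_{\tau j}$
map $[N]^D$ into $J_N=[-RN,RN]\cap\bbZ$. When $A$ is finite we discard letters
of probability zero, and call a family $p=(p_u)_{u\in J_N}$ of probability
vectors on $A$ a \emph{profile}. We put
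\begin{align*}
T_N(p)&=N^{-D}\sum_\tau\sum_{\bfn\in[N]^D}w_\tau(\bfn/N)\sum_{a_1,\dots,a_k\in A}
F_\tau(a_1,\dots,a_k)\prod_{j=1}^kp_{l_{\tau j}(\bfn)}(a_j),\\
H_N(p)&=N^{-1}\sum_{u\in J_N}\Ent(p_u|\nu).
\end{align*}
A configuration $x\in A^{J_N}$ defines the profile $\del_x=(\del_{x_u})_u$, and
$T_N(\del_x)$ is the value of $T_N$ at $\xi=x$.

\begin{proposition}\label{prop5.1}
For every basic sum $T$ and every bounded Lipschitz $f$, the sequence
$\La_N(f,T)$ converges. If $A$ is finite, then
\[
\lim_{N\to\infty}\La_N(f,T)=\lim_{N\to\infty}\sup_p\big(f(T_N(p))-H_N(p)\big).
\]
\end{proposition}

The proof occupies the rest of this section. Replacing the weights by other
Riemann integrable weights $w'_\tau$ changes $T_N$ and $T_N(p)$ uniformly by at
most $C\sum_\tau\int|w_\tau-w_\tau'|+o(1)$. So we assume that the weights are
smooth and have compact support in $(0,1)^D$. Note also that for each $\tau$ the
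indices $l_{\tau1}(\bfn),\dots,l_{\tau k}(\bfn)$ are distinct for all but
$O(N^{D-1})$ points $\bfn\in[N]^D$.

\subsection{Reduction to a finite alphabet}
Given a finite measurable partition of $A$, let $F'_\tau$ be the conditional
expectation of $F_\tau$, under $\nu^k$, with respect to the product partition.
This defines a basic sum $T'$ over a finite alphabet. The functions
$\Delta_\tau=|F_\tau-F'_\tau|$ are bounded uniformly in the partition, and a
suitable partition makes them arbitrarily small in $L^1(\nu^k)$.

Fix $\tau$ and consider only points $\bfn$ with distinct indices. Each of them
shares an index with fewer than $k^2N^{D-1}$ others. So they can be divided into
$k^2N^{D-1}$ classes, within each of which the variables
$\Delta_\tau(\bfn)=\Delta_\tau(\xi_{l_{\tau1}(\bfn)},\dots,
\xi_{l_{\tau k}(\bfn)})$ are independent. By H\"older's inequality, for $\la>0$,
\[
E\exp\Big(\la N^{1-D}\sum_\bfn\Delta_\tau(\bfn)\Big)\leq
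\Big(\int e^{\la k^2\Delta_\tau}d\nu^k\Big)^{N/k^2}.
\]
Given $\ve>0$, take $\la=(2\sup|f|+2)/\ve$, and then a partition for which the
last integral is at most $e$ for every $\tau$. Chebyshev's inequality gives
\[
P\{|T_N-T_N'|>C\ve\}\leq Ce^{-(2\sup|f|+1)N}
\]
for large $N$, with $C$ independent of $\ve$. Hence
$\limsup_N|\La_N(f,T)-\La_N(f,T')|\leq C'\ve$, with $C'$ independent of $\ve$.
It therefore suffices to treat finite $A$, and we do so from now on.

\subsection{The lower bound}
Let $E_p$ denote expectation under $\prod_up_u$. Uniformly in $p$ we have
$E_pT_N=T_N(p)+O(1/N)$. Each variable $\xi_u$ affects $T_N$ by $O(1/N)$, so the
variance of $T_N$ is $O(1/N)$ by the Efron--Stein inequality. Jensen's
inequality gives $\La_N(f,T)\geq E_pf(T_N)-H_N(p)$. Thus
\begin{equation}\label{5.1}
\La_N(f,T)\geq\sup_p\big(f(T_N(p))-H_N(p)\big)-o(1).
\end{equation}

\subsection{Uniformity norms}
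Let $\|\cdot\|_U$ be the Gowers norm $U^{k+1}$ of the interval $J_N$, as defined
in \cite{GTZ}. It dominates the $U^{k+1}$ norm of the extension by zero to
$\bbZ/N'\bbZ$ whenever $N'\geq2^{k+1}|J_N|$. The next lemma is the generalized
von Neumann inequality (cf. \cite{GT1}) in the form we need.

\begin{lemma}\label{lem5.2}
For large $N$ and all profiles $p,p'$,
\[
|T_N(p)-T_N(p')|\leq C\max_{a\in A}\|p_\cdot(a)-p'_\cdot(a)\|_U.
\]
\end{lemma}
\begin{proof}
By telescoping it suffices to bound
$N^{-D}\sum_\bfn w_\tau(\bfn/N)\prod_jf_j(l_{\tau j}(\bfn))$ by $C\|f_1\|_U$
when $|f_j|\leq1$. Take a prime $N'$ between $2^{k+1}|J_N|$ and $2^{k+2}|J_N|$,
extend all functions by zero, and sum over $(\bbZ/N'\bbZ)^D$. For large $N$ the
linear parts remain nonzero and pairwise nonproportional modulo $N'$. By
smoothness, the Fourier coefficients of $w_\tau(\cdot/N)$ have bounded $\ell^1$
norm. So we may replace the weight by a single Fourier mode.

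If its frequency is a multiple of the linear part of some $l_{\tau j}$, absorb
the mode into $f_j$, which does not change the $U^{k+1}$ norm. Otherwise regard
it as a function of one more form. We now have $k'\leq k+1$ forms
$l_1,\dots,l_{k'}$ with pairwise nonproportional linear parts. For $j\geq2$
choose a vector $\bfv_j$ at which the linear part of $l_j$ equals $0$ and that
of $l_1$ equals $1$. Shift $\bfn$ by $\sum_{j\geq2}y_j\bfv_j$ and average over
the $y_j$. The $j$-th factor does not depend on $y_j$, so one application of the
Cauchy--Schwarz inequality for each $j\geq2$ bounds the average by the
$U^{k'-1}$ norm of $f_1$ (by its $U^1$ norm if $k'=1$). This is at most the
$U^{k+1}$ norm.
\end{proof}

The inverse theorem (Theorem 1.3 in \cite{GTZ}) states that a function on an
interval which is bounded by one and has $U^{k+1}$ norm at least $\ve$ has
correlation at least $c(k,\ve)>0$ with a sequence $\phi(g^uy)$. Here $y$ lies in
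one of finitely many $k$-step nilmanifolds $G/\Gam$, $g\in G$, and $\phi$ is
bounded by one and has Lipschitz constant at most $C(k,\ve)$. The list of
nilmanifolds depends only on $k$ and $\ve$.

\begin{lemma}\label{lem5.3}
For every $\ve>0$ there are $\del>0$, a nilmanifold $G/\Gam$, a finite set
$\mathcal G$ of Lipschitz functions $G/\Gam\to[-1,1]$ and a family $\Theta$ as
in Proposition \ref{prop4.1}, of maps $\bbR\to G$, with the following
properties.

(i) If $\zeta:J_N\to[-1,1]$ and $\|\zeta\|_U\geq\ve$, then
$|\sum_u\zeta(u)\phi(g(u)\Gam)|>\del N$ for some $\phi\in\mathcal G$ and
$g\in\Theta$.

(ii) The set of sequences $(\phi(g(u)\Gam))_{u\in J_N}$, $\phi\in\mathcal G$,
$g\in\Theta$, has a $1/N$-net of cardinality $N^{O(1)}$ in the supremum norm.
\end{lemma}
\begin{proof}
Take the product of the nilmanifolds in the inverse theorem, pass to real and
imaginary parts, and choose $\mathcal G$ by the Arzel\`a--Ascoli theorem. Let
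$G=G_0=G_1\supset G_2\supset\cdots$ be the lower central series. The sequences
\[
g(u)=g_0\,g_1^{u}\,g_2^{\binom u2}\cdots g_k^{\binom uk},\qquad g_j\in G_j,
\]
form a group under pointwise multiplication (see Appendix A of \cite{GT3}), and
this group contains the linear sequences $g^uy$, $y\in G$. Multiply such a
sequence on the right by $\gam_j^{\binom uj}$ with $\gam_j\in\Gam\cap G_j$. This
does not change $g(u)\Gam$ or $g_0,\dots,g_{j-1}$, and it replaces $g_j$ by
$g_j\gam_j$. As $\Gam\cap G_j$ is cocompact in $G_j$, we can move
$g_0,\dots,g_k$ successively into fixed compact sets. So (i) holds when $\Theta$
is a large enough cube in the space of polynomial maps of a large enough degree.

Since $G/\Gam$ is compact, $\exp Y$ moves its points by at most $C|Y|$. The
expression $\log(g(u)g'(u)^{-1})$ is a polynomial in $u$ and in the coefficients
of $g$ and $g'$, and it vanishes when $g=g'$. Thus for $u\in J_N$ the map
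$g\mapsto\phi(g(u)\Gam)$ has Lipschitz constant $N^{O(1)}$ on $\Theta$, and (ii)
follows.
\end{proof}

\subsection{The upper bound}
Fix $\ve>0$ and the objects of Lemma \ref{lem5.3}. Let $\cD_N$ be the compact
symmetric set of the functions
\[
\chi(u,a)=\pm\phi(g(u)\Gam)\mathbf 1_{\{a=a_0\}},\qquad\phi\in\mathcal G,\
g\in\Theta,\ a_0\in A,
\]
on $J_N\times A$. For $h:J_N\times A\to\bbR$ and $x\in A^{J_N}$ put
\[
p^h_u(a)=\frac{\nu(a)e^{h(u,a)}}{\sum_{a'}\nu(a')e^{h(u,a')}},\qquad
L_x(h)=\frac1N\sum_{u\in J_N}\ln\frac{p_u^h(x_u)}{\nu(x_u)}.
\]
Then $L_x(0)=0$ and $L_x\leq B=(2R+1)\max_a\ln(1/\nu(a))$. With the pairing
$\langle p,h\rangle=N^{-1}\sum_{u,a}p_u(a)h(u,a)$, the derivative of $L_x$ at
$h$ in a direction $\chi$ is $\langle\del_x-p^h,\chi\rangle$, and
\begin{equation}\label{5.2}
L_x(h)=H_N(p^h)+\langle\del_x-p^h,h\rangle .
\end{equation}

Maximize $L_x(h)-\del t$ over the closed convex cone of pairs $(h,t)$ with
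$t\geq0$ and $h\in t\operatorname{conv}\cD_N$. The maximum is nonnegative, so it
is attained at a point with $t\leq t_0=B/\del$. Moving from this point in the
direction $(\chi,1)$ shows that $\langle\del_x-p^h,\chi\rangle\leq\del$ for all
$\chi\in\cD_N$. By Lemmas \ref{lem5.3} and \ref{lem5.2},
\[
|T_N(\del_x)-T_N(p^h)|\leq C\ve .
\]
Here and below $C$ does not depend on $\ve$. Moving along the ray through
$(h,t)$ shows that $\langle\del_x-p^h,h\rangle=\del t\geq0$. Hence
$L_x(h)\geq H_N(p^h)$ by (\ref{5.2}).

Next we replace $h$ by a function from a small family, using Maurey's sampling
argument. Let
\[
\cH_N=\Big\{\frac{t_0}K\sum_{j=1}^K\chi_j:\ \chi_1,\dots,\chi_K\in\cD_N\Big\}.
\]
Write $h$ as $t_0$ times a convex combination of elements of $\cD_N$, and sample
$\chi_1,\dots,\chi_K$ independently according to its weights. The resulting
$h'\in\cH_N$ has mean $h$ and variance at most $t_0^2/K$ at each point. So some
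$h'\in\cH_N$ satisfies
\[
N^{-1}\sum_{u,a}|h(u,a)-h'(u,a)|\leq(2R+1)|A|\,t_0K^{-1/2}.
\]
On the set $\{\sup|h|\leq t_0\}$, the quantities $L_x(h)$, $T_N(p^h)$ and
$H_N(p^h)$ are Lipschitz in this norm, uniformly in $N$ and $x$. Fix $K$ large,
depending on $\ve$ but not on $N$, and apply Lemma \ref{lem5.3}(ii). We obtain
a set $\cH'_N\subset\cH_N$ of cardinality $N^{O(1)}$ such that, for large $N$,
every $x\in A^{J_N}$ has some $h\in\cH'_N$ with
\begin{equation}\label{5.3}
|T_N(\del_x)-T_N(p^h)|\leq C\ve,\qquad L_x(h)\geq H_N(p^h)-\ve .
\end{equation}
The second inequality says that
\[
\prod_u\nu(x_u)\leq e^{-NH_N(p^h)+\ve N}\prod_up^h_u(x_u).
\]
Multiply by $e^{Nf(T_N(\del_x))}$, sum over the configurations assigned to a
given $h$, and then sum over $h\in\cH'_N$. This gives
\begin{equation}\label{5.4}
\La_N(f,T)\leq m_N+C\ve+o(1),\qquad
m_N=\max_{h\in\cH_N}\big(f(T_N(p^h))-H_N(p^h)\big).
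\end{equation}

\subsection{Convergence}
We show that $m_N$ converges for each fixed $\ve$. There are finitely many
choices of the signs, the letters $a_0$ and the functions $\phi$ in
$\chi_1,\dots,\chi_K$, so it suffices to consider one of them. Then
$p^h_u=\Pi(\bfg(u)\Gam^K)$, where $\bfg$ ranges over $\Theta^K$ and $\Pi$ is a
fixed continuous map from $G^K/\Gam^K$ to the probability vectors on $A$.

Let $l^*_1,\dots,l^*_{k^*}$ be the list consisting of all the forms $l_{\tau j}$
and of the forms $\pm(Rn_1-j)$, $0\leq j<R$. As $n_1$ runs over $[N]$, the
latter cover $J_N\setminus\{0\}$ exactly once. Therefore
\[
\big(T_N(p^h),H_N(p^h)\big)=A_N(g^*)+O(1/N),\qquad
g^*=(\bfg\circ l_1^*,\dots,\bfg\circ l^*_{k^*}),
\]
where $A_N$ is the average of Section \ref{sec4} for a fixed continuous function
$\Psi$ and the nilmanifold $(G/\Gam)^{Kk^*}$. The coefficients of $g^*$ depend
linearly on those of $\bfg$, so they range over a compact semialgebraic set. By
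Proposition \ref{prop4.1}, $m_N$ converges.

By (\ref{5.1}) and (\ref{5.4}),
\[
m_N\leq\sup_p\big(f(T_N(p))-H_N(p)\big)\leq\La_N(f,T)+o(1)\leq m_N+C\ve+o(1).
\]
Since $\ve$ is arbitrary, Proposition \ref{prop5.1} follows. \qed

\section{Proofs of Theorems \ref{thm2.1} and \ref{thm2.2}}\label{sec6}

By Propositions \ref{prop3.3} and \ref{prop5.1}, the limit $\La(f)$ in
(\ref{2.4}) exists whenever $f(\gam)$ is a bounded Lipschitz function of
finitely many values $\gam(\bft_j)$. Such functions are dense in $C(\cK)$ by the
Stone--Weierstrass theorem, and so $\La(f)$ exists for all $f\in C(\cK)$. As
$\cK$ is compact, Bryc's theorem (Theorem 4.4.2 in \cite{DZ}) gives (\ref{2.3})
with $S$ defined by (\ref{2.4}).

To prove (i), fix $\del>0$. Cut $J_N$ into consecutive intervals of length
$L=Kn$ (the last may be shorter) and erase the first $n$ sites of each. By
(\ref{3.1}) we can fix $K$, independently of $n$, so that the resulting element
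$V'_N$ satisfies $\rho(V_N,V_N')\leq\del$ for large $N$. Let $\gam_N\in\cK$ be
the mean of $V'_N$ when the intervals are made independent. There are at most
$3RN/L$ intervals, and each affects $V_N'$ by at most $2\ell L/N$. Apply
McDiarmid's inequality \cite{McD} at the points of a fine grid, which suffices
because the elements of $\cK$ are uniformly Lipschitz. Then Lemma \ref{lem3.1}
gives
\[
P\{\rho(V'_N,\gam_N)>\del\}\leq C_\del\exp\big((3R\psi(n)-c_0\del^2)N/L\big),
\]
where $c_0>0$ does not depend on $n$. For a large fixed $n$ this is
exponentially small in $N$. By the lower bound in (\ref{2.3}), each zero of $S$
lies within $3\del$ of $\gam_N$ for large $N$. So $S$ has at most one zero, and
by compactness it has one, $\bar\gam$. It follows that $V_N\to\bar\gam$ in
probability and $EV_N\to\bar\gam$. If the $\bfa_i$ are distinct, then for each
$n$ the numbers $q_i(\bfn)$ are at least $n$ apart for all but $O(N^{D-1})$
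points $\bfn$. Lemma \ref{lem3.1} now identifies $\bar\gam$.

To prove (ii), let $0<S(\gam)<\infty$ and $K\geq2$. Cut $J_N$ into $K$ nearly
equal intervals and erase the first $n_0$ sites of each. Let $V_N^{(j)}$ be the
result of erasing also the whole $j$-th interval. For large $N$ we have
$\rho(V_N,V_N^{(j)})\leq C/K$, with $C$ independent of $K$. The events
$A_j=\{\rho(V_N^{(j)},\gam)\leq2C/K\}$ satisfy
\[
\{\rho(V_N,\gam)<C/K\}\subset A_j\subset\{\rho(V_N,\gam)\leq3C/K\},
\]
and $A_j$ does not depend on the $j$-th interval. For independent intervals the
Loomis--Whitney inequality (see \cite{Fi}) gives
$P(\bigcap_jA_j)^{K-1}\leq\prod_jP(A_j)$. By Lemma \ref{lem3.1} the same holds
for $X$ up to a factor independent of $N$. Hence by (\ref{2.3}),
\[
\inf\{S(\gam'):\,\rho(\gam',\gam)\leq3C/K\}\leq(1-1/K)S(\gam).
\]
Thus $\Phi(a)$ is contained in the closure of $\{S<a\}$. The opposite inclusion
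is lower semicontinuity. Theorem \ref{thm2.1} is proved.

For Theorem \ref{thm2.2} it again suffices to consider a bounded Lipschitz
function of finitely many values of $\gam$. Take $\sig\equiv1$ in the proof of
Proposition \ref{prop3.3}. Then $\tilde X$ consists of i.i.d. blocks with law
$\mu_L$, and (\ref{3.3}) holds. On a residue class $\bfn=L\bfn'+\bfc$, the block
number $\lfloor q_i(\bfn)/L\rfloor$ is an affine form in $\bfn'$ with linear
part $\bfa_i$, and the position of $q_i(\bfn)$ in its block is constant. So
$\tilde T_N$ is within $O(1/N)$ of a basic sum over the alphabet $\cX^L$, for
all configurations. For this basic sum $T_N(p)=E_p\tilde T_N+O(1/N)$, uniformly
in $p$. By Proposition \ref{prop5.1} the inner limit in (\ref{2.5}) exists and
equals $\lim_N\La_N(f,\tilde T)$. By (\ref{3.3}) it is within $C/L$ of $\La(f)$.
For i.i.d. variables and $L=1$ the sequence $\tilde X$ has the law of $X$. \qed

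\section{Proofs of Theorem \ref{thm2.3} and Corollary \ref{cor2.4}}\label{sec7}

Fix $\ve>0$. If $b_c(n)=b$, then $e^{b/c}\leq n<e^{(b+1)/c}$. Let $V_{m,b}$
denote $V_b$ computed from $(X_{m+j})_j$.

On the compact set $\{\gam:\,\rho(\gam,\Phi(1/c))\geq\ve\}$ the functional $S$
is at least $1/c+2\del$ for some $\del>0$. By stationarity and (\ref{2.3}), for
large $b$,
\[
P\big\{\rho(V_{m,b},\Phi(1/c))\geq\ve\mbox{ for some }0\leq m<e^{(b+1)/c}\big\}
\leq(e^{(b+1)/c}+1)e^{-b(1/c+\del)}.
\]
This is summable in $b$. By the Borel--Cantelli lemma, almost surely $W_n^c$
lies in the $\ve$-neighbourhood of $\Phi(1/c)$ for all large $n$.

By Theorem \ref{thm2.1}(ii), $\Phi(1/c)$ has a finite $\ve$-net consisting of
points $\gam$ with $S(\gam)<1/c$. For such a point there is $\del'>0$ with
\[
P\{\rho(V_b,\gam)<\ve\}\geq e^{-b(1/c-\del')}
\]
for large $b$. Consider the multiples $m$ of $2Rb+n_0$ in $[0,e^{b/c}]$. The
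corresponding $V_{m,b}$ depend on intervals which are $n_0$ apart. Since
$\psi(n_0)\leq1/2$, the conditional probability that $\rho(V_{m,b},\gam)<\ve$,
given that this fails for all earlier multiples, is at least
$\frac12e^{-b(1/c-\del')}$. So the probability that it fails for all of them is
at most
\[
\exp\big(-e^{\del'b}/(4Rb+2n_0)\big),
\]
which is summable. Hence almost surely $\Phi(1/c)$ lies in the
$2\ve$-neighbourhood of $W_n^c$ for all large $n$. Theorem \ref{thm2.3} follows.

For the corollary put $\pi(\gam)=\int_B\dot\gam$. This functional is continuous
on $\cK$, because $\mathbf 1_B$ can be approximated in $L^1$ by combinations of
indicators of boxes. Also $N^{-D}\Sig_{0,N}=\pi(V_N)+o(1)$ uniformly. The
contraction principle gives the large deviation principle with
$I(\be)=\min\{S(\gam):\,\pi(\gam)=\be\}$, and $I$ vanishes only at
$\bar\be=\pi(\bar\gam)$. By Theorem \ref{thm2.3} the maxima in the corollary
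converge to $\max_{\Phi(1/c)}\pi$, which is at least $\be$.

The minimum of $S$ on $\{\pi\geq\be\}$ is positive and finite. By Theorem
\ref{thm2.1}(ii) it is not attained in the open set $\{\pi>\be\}$. So it equals
$I(\be)=1/c$, and $S>1/c$ on $\{\pi>\be\}$. Thus $\max_{\Phi(1/c)}\pi=\be$. \qed

\section{Proof of Theorem \ref{thm2.5}}\label{sec8}

\subsection{Part (i)}
Fix $K\in\bbN$ and apply Theorem \ref{thm2.1} with $D=2$ and
$q_i(n,m)=n+c_im+z_i$. Since $U_{KM,M}=KV_{KM}(1,1/K)$, the variables $U_{KM,M}$
satisfy, as $M\to\infty$, the large deviation principle with speed $KM$ and some
rate function $I_K$. It is infinite outside the unit ball. Let $\hat I_K$ be its
convex envelope, which is lower semicontinuous.

As $J,M\to\infty$, the average of $J$ independent copies of $U_{KM,M}$ satisfies
the large deviation principle with speed $JKM$ and rate function $\hat I_K$.
Indeed, its normalized logarithmic moment generating function converges to the
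Legendre transform of $I_K$, which gives the upper bound. For the lower bound
write $u=\sum_j\theta_ju_j$ as a finite convex combination with
$\hat I_K(u)=\sum_j\theta_jI_K(u_j)$, and require about $\theta_jJ$ of the
copies to be close to $u_j$.

Let $K_0=2\max_i|c_i|+1$ and $J=\lfloor N/((K+K_0)M)\rfloor$. Choose $J$
intervals of length $KM$ in $[N]$, separated by gaps of length $K_0M$. Then
$U_{N,M}$ is within $O(1/K)+o(1)$ of the average of the $J$ corresponding shifts
of $U_{KM,M}$. For large $M$ these shifts depend on sets of sites which are at
least $n_0$ apart. By Lemma \ref{lem3.1} we may treat them as independent, at
the cost of a factor $2^{\pm J}=e^{o(N)}$. Moreover, $JKM/N\to K/(K+K_0)$. Hence
for a bounded Lipschitz $f$, all limit points of $N^{-1}\ln Ee^{Nf(U_{N,M})}$
are within $O(1/K)$ of $\max(f-\hat I_K)$. So the limit exists and equals
$\lim_K\max(f-\hat I_K)$, whatever the sequence $M(N)$ is.

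Bryc's theorem gives the large deviation principle, with a rate function $I$
such that $\max(f-I)=\lim_K\max(f-\hat I_K)$. In particular, for $\la>0$,
\[
\min_v\big(I(v)+\la|v-u|\big)=\lim_{K\to\infty}\min_v\big(\hat I_K(v)+\la|v-u|\big).
\]
The right side is convex in $u$, and the left side increases to $I(u)$ as
$\la\to\infty$. Thus $I$ is convex.

\subsection{Part (ii)}
Let $\|\cdot\|$ be the distance to $0$ in $\bbT$ and let
$\partial_mx_n=x_{n+m}-x_n$.

\begin{lemma}\label{lem8.1}
Every stationary $\bbT$-valued process $(x_n)$ satisfies
\[
\sup_hE\|\partial_h^2x_0\|\leq480\,\del,\qquad\mbox{where}\quad
\del=E\|\partial_1x_0\|+\liminf_{M\to\infty}\frac1M\sum_{m=1}^ME\|\partial_m^3x_0\|.
\]
\end{lemma}
\begin{proof}
By the ergodic decomposition and Fatou's lemma we may assume that the process is
ergodic. We may also assume that $\del<1/960$, since $\|\cdot\|\leq1/2$.

Fix $h_1,h_2,h_3\in\bbZ$. For $e\in\{0,1\}^3$ put $n_e=\sum_jje_jh_j$ and
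$m_e=m-\sum_je_jh_j$. For $j=1,2,3$ the number $n_e+jm_e$ does not depend on
$e_j$. Therefore
\[
\sum_e(-1)^{e_1+e_2+e_3}\partial^3_{m_e}x_{n_e}=
\partial_{h_1}\partial_{2h_2}\partial_{3h_3}x_0 .
\]
Averaging over $m$ gives
$E\|\partial_{h_1}\partial_{2h_2}\partial_{3h_3}x_0\|\leq8\del$. Changing one of
the three steps by $1$ costs at most $4\del$. Hence
$E\|\partial_{h_1}\partial_{h_2}\partial_{h_3}x_0\|\leq20\del$ for all
$h_1,h_2,h_3$.

Average this over $h_3$. By ergodicity, two independent copies of
$\partial_h\partial_kx_0$ are at mean distance at most $20\del$. So there are
constants $\be(h,k)\in\bbT$ with
\[
E\|\partial_h\partial_kx_0-\be(h,k)\|\leq20\del .
\]
Since $\partial_{h+h'}x_n=\partial_hx_{n+h'}+\partial_{h'}x_n$, the function
$\be$ is additive in each variable up to an error $\eta=60\del<1/16$. Also
$\|\be(1,k)\|\leq\eta$.

We now use the standard Hyers--Ulam argument (cf. \cite{Ka}). For fixed $k$ lift
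$\be(h+h',k)-\be(h,k)-\be(h',k)$ to a number $\omega(h,h')\in[-\eta,\eta]$. The
identity
\[
\omega(h,h')+\omega(h+h',h'')=\omega(h',h'')+\omega(h,h'+h'')
\]
holds modulo one, and hence exactly. Applying an invariant mean in $h''$, we see
that $\be(h,k)$ plus the mean of $\omega(h,\cdot)$ is additive in $h$. Thus
$\|\be(h,k)-h\theta(k)\|\leq\eta$ for some $\theta(k)\in\bbT$ and all $h$.

A point of $\bbT$ all of whose multiples are within $1/4$ of $0$ is itself $0$.
All multiples of $\theta(k+k')-\theta(k)-\theta(k')$ are within $4\eta$ of $0$,
and so $\theta(k)=k\theta(1)$. Further,
$\|\theta(k)\|\leq\eta+\|\be(1,k)\|\leq2\eta$ for all $k$, and so
$\theta\equiv0$. Hence $\|\be(h,k)\|\leq\eta$ and
$E\|\partial_h\partial_kx_0\|\leq80\del$.
\end{proof}

Define $F$ by
\[
F(x_n,x_{n+1},x_{n+m},x_{n+2m},x_{n+3m})=\|\partial_m^2x_n\|-
480\big(\|\partial_1x_n\|+\|\partial_m^3x_n\|\big).
\]
By the lemma, $\limsup_M\bar F_M(\nu)\leq0$ for every stationary $\nu$.

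Now fix a large $K$ and let $y_n=M^{-3/2}\bar n^2$ modulo one, where
$\bar n\in[0,KM)$ is the residue of $n$ modulo $KM$. If $\bar n<(K-3)M$ and
$m\leq M$, then
\[
\|\partial_1y_n\|\leq(2KM+1)M^{-3/2},\qquad\partial_m^3y_n=0,\qquad
\partial_m^2y_n=2m^2M^{-3/2}.
\]
The average of $\|2m^2M^{-3/2}\|$ over $m\leq M$ is
$\int_0^1\|2\sqrt Mt^2\|dt+O(M^{-1/2})$, and this tends to $1/4$. The remaining
$n$ form a proportion $3/K+o(1)$ of $[N]$. So we can fix $K$ and a small
$\eta>0$ such that, for large $N$, we have $U_{N,M}\geq1/5$ whenever
$\|X_n-y_n\|\leq\eta$ for all $n\in[N+3M]$. This event has probability
$(2\eta)^{N+3M}$. By the large deviation upper bound, $I(u)\leq\ln(1/(2\eta))$
for some $u\geq1/5$. \qed

\section{Appendix: applications}\label{sec9}

\subsection{Markov chains}
Suppose that for some $j\in\bbN$, $\ka>0$ and a probability measure $\nu$, the
$j$-step transition probabilities of a Markov chain on a Polish space satisfy
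$\ka\nu\leq P(j,x,\cdot)\leq\ka^{-1}\nu$ for all $x$. Then its stationary
version is $\psi$-mixing (see Section 3.1 of \cite{KV}), and Theorems
\ref{thm2.1}, \ref{thm2.3} and \ref{thm2.5}(i) apply to every bounded measurable
$F$. This includes all irreducible aperiodic finite chains, for which Theorem
\ref{thm2.2} applies as well.

\subsection{Dynamical systems}
Let $(\Omega,T)$ be a topologically mixing two-sided subshift of finite type,
with the Gibbs measure of a H\"older continuous potential. Its coordinate
process is $\psi$-mixing \cite{Bow}. Put $X_n=T^n\omega$ and let $F$ be
continuous on $\Omega^\ell$. Then (\ref{2.3}) and the conclusion of Theorem
\ref{thm2.3} hold.

Indeed, $F$ is within $\ve_j\to0$ of a function $F_j$ which depends only on the
coordinates $-j,\dots,j$ of its arguments. The sums built from $F_j$ are covered
by our theorems, applied to the coordinate process and the forms $q_i+z$,
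$|z|\leq j$. The corresponding elements of $\cK$ differ from $V_N$ by at most
$\ve_j$. So $\La(f)$ exists for $F$, and Bryc's theorem gives (\ref{2.3}).
Comparing the lower bound in (\ref{2.3}) for one of the functions $F,F_j$ with
the upper bound for the other, we see that their level sets $\Phi(a)$ are at
Hausdorff distance at most $\ve_j$. Hence Theorem \ref{thm2.3} passes to the
limit. By Markov coding \cite{Bow}, the same conclusions hold for equilibrium
states of H\"older continuous potentials on mixing basic sets of Axiom A
diffeomorphisms.

\subsection{Colourings}
Let $X_n$ be i.i.d. and uniform on a finite set $\cX$. For $f\in C(\cK)$ and
$\la>0$, the quantity $(\la N)^{-1}\ln Ee^{\la Nf(V_N)}$ differs from the
maximum of $f(V_N)$ over all configurations by at most $(2R+1)\ln|\cX|/\la$. So
this maximum converges as $N\to\infty$. In particular, for every system
(\ref{2.2}) and every number of colours, the least possible proportion of points
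$\bfn\in[N]^D$ for which $q_1(\bfn),\dots,q_\ell(\bfn)$ all have the same colour
tends to a limit. This is a counterpart for intervals of the convergence
theorems of \cite{Cr} and \cite{CS}, and it needs neither homogeneity nor
pairwise independence of the forms.

\end{document}
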